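\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Sharp regularity of the gravity-capillary flow map]{Ill-posedness and the sharp loss of derivatives for the gravity-capillary flow map}
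\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the flow map of the gravity-capillary system with a $d$-dimensional interface in $H^{s+\frac12}\times H^s$. For every real $s$ it fails to be uniformly continuous near the rest state. For $\frac12<s\le\frac{d+1}2$, which includes the critical exponent, there is norm inflation at every datum. For $s>2+\frac d2$ we find the number of derivatives that must be given up to make the flow map Lipschitz, together with the optimal H\"older exponents. The loss is exactly $1$ when $d=1$, and near nontrapping interfaces in any dimension. When $d\ge2$ it is exactly $\frac32$ near certain interfaces carrying a closed geodesic.
\end{abstract}

\maketitle

\section{Introduction}

Consider an ideal irrotational fluid of infinite depth lying below the graph $z=h(t,x)$, $x\in\R^d$, and acted on by gravity $g\ge0$ and surface tension $\tau>0$. Let $\psi$ be the trace of the velocity potential and $G(h)$ the Dirichlet-Neumann operator. In the Zakharov-Craig-Sulem formulation, $u=(h,\psi)$ solves
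\begin{equation}\label{ww}
\left\{\begin{aligned}
\p_th&=G(h)\psi,\\
\p_t\psi&=-gh+\tau\dv\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}-\frac12|\nabla\psi|^2+\frac{(G(h)\psi+\nabla h\cdot\nabla\psi)^2}{2(1+|\nabla h|^2)} .
\end{aligned}\right.
\end{equation}
Rescaling $t$ and $\psi$, we take $\tau=1$. We abbreviate \eqref{ww} as $\p_tu=\cF(u)$, write $\Phi_t(u_0)$ for the solution with data $u_0$, and set
\[
X^s=H^{s+\frac12}(\R^d)\times H^s(\R^d),\qquad X^\infty=\textstyle\bigcap_sX^s .
\]
If $u$ is a solution, then
\begin{equation}\label{scaling}
u^N(t,y)=(Nh,N^{\frac12}\psi)(N^{-\frac32}t,y/N)
\end{equation}
is a solution with gravity $gN^{-2}$. The critical exponent is therefore $s=\frac{d+1}2$.

Alazard-Burq-Zuily \cite{ABZ} solved the Cauchy problem in $X^s$ for $s>2+\frac d2$, and proved that the flow is Lipschitz with a loss of $\frac32$ derivatives. Dispersive estimates have since lowered the threshold, see de Poyferr\'e-Nguyen \cite{PN}, Nguyen \cite{Ng} and Wan \cite{Wan}. For $d\ge2$, Ai \cite{Ai} reached $s>\frac d2+\frac{11}7$. Smoothing effects are due to Christianson-Hur-Staffilani \cite{CHS} and to \cite{ABZ} when $d=1$, and to Zhu \cite{Zhu} under a nontrapping condition.

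Limits on the regularity of $\Phi$ were studied by Chen-Marzuola-Spirn-Wright \cite{CMSW}. Their theorem states that $\Phi$ is not $C^3$ in $X^s$ when $d\le2$ and $s<2+\frac d2$. They asked whether uniform continuity, or even continuity, fails as well. Said \cite{S1} disproved uniform continuity in the complementary range $s>2+\frac d2$, and showed that a Lipschitz estimate must lose at least $\frac12$ derivative. In \cite{S2} he proved that a loss of $\frac12$ suffices for a \emph{renormalized} flow on the circle. For the flow itself, these results place the optimal loss somewhere in $[\frac12,\frac32]$.

We answer the first question of \cite{CMSW} for all $s$ and $d$, and the second from just above the energy space $X^{1/2}$ up to and including the critical space. We also determine the optimal loss, which turns out to depend on the geodesics of the interface.

\subsection{Formal argument for the size of the loss}
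Put $|\xi|_\zeta^2=|\xi|^2-(\zeta\cdot\xi)^2/\la\zeta\ra^2$, where $\la\zeta\ra^2=1+|\zeta|^2$. At a point of slope $\zeta=\nabla h$, the principal part of the linearized system is $\p_t\eta=\lambda_0\omega$, $\p_t\omega=-\ell_0\eta$, where
\begin{equation}\label{symbols}
\lambda_0=\la\zeta\ra|\xi|_\zeta,\qquad \ell_0=\la\zeta\ra^{-1}|\xi|_\zeta^2 .
\end{equation}
We set
\[
\gamma_0=\sqrt{\lambda_0\ell_0}=|\xi|_\zeta^{3/2},\qquad \rho=\sqrt{\lambda_0/\ell_0},\qquad\text{so that }\rho\ge\la\zeta\ra\text{ when }|\xi|=1 .
\]
A short wave oscillates in time with frequency $\gamma_0$, and $\rho$ is the ratio of its height to its potential. Raising the interface lowers $\gamma_0$, because
\begin{equation}\label{k}
k(\zeta,\xi):=-\frac{d}{d\delta}\Big|_{\delta=0}\gamma_0\big((1+\delta)\zeta,\xi\big)=\frac32\,\frac{(\zeta\cdot\xi)^2}{|\xi|_\zeta^{1/2}\la\zeta\ra^4}\ge0 .
\end{equation}

Thus replacing $h$ by $(1+\delta)h$ shifts the phase of a wave of wavenumber $N$ by about $\delta N^{3/2}t$, where $t$ is the time the wave spends on the sloping region. Uniform continuity should then fail after about $1/\delta$ periods. The wave follows a geodesic at speed $N^{1/2}$. If it escapes, the total shift is $\delta N$, which suggests a loss of one derivative. If it is trapped, the shift is $\delta N^{3/2}$. Finally, for $s\le\frac{d+1}2$ the $X^s$ norm does not control $\rho$, which suggests norm inflation.

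\subsection{Statement of the results}

\begin{thm}\label{T1}
Let $d\ge1$ and $s\in\R$, and let $\cB\subset X^s$ be an open ball. If $s\le\frac12$, assume that $0\in\cB$.
\begin{itemize}
\item[(a)] There are data $u_n,u_n'\in\cB\cap C_c^\infty$ and times $t_n\to0$ such that the solutions exist in $X^\infty$ on $[0,t_n]$ and
\[
\|u_n-u_n'\|_{X^s}\to0,\qquad \inf_n\|\Phi_{t_n}(u_n)-\Phi_{t_n}(u_n')\|_{X^s}>0 .
\]
\item[(b)] If $\frac12<s\le\frac{d+1}2$, there are $u_n\in\cB\cap C_c^\infty$ and $t_n\to0$ such that the solutions exist in $X^\infty$ on $[0,t_n]$ and $\|\Phi_{t_n}(u_n)\|_{X^s}\to\infty$.
\end{itemize}
\end{thm}

Now let $s>2+\frac d2$. An open ball $\cB\subset X^s$ and a time $T>0$ form an \emph{admissible pair} if the solutions with data in $\cB$ exist on $[0,T]$ and are uniformly bounded in $X^s$. By \cite{ABZ}, every ball is admissible for small $T$. For $0\le r\le\frac32$ and $0<\theta\le1$, consider the estimate
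\begin{equation}\label{H}
\sup_{0\le t\le T}\|\Phi_t(u_0)-\Phi_t(u_0')\|_{X^{s-r}}\le C\|u_0-u_0'\|_{X^s}^\theta\qquad\text{for all }u_0,u_0'\in\cB .
\end{equation}
We say that the pair \emph{has loss $\alpha$} if \eqref{H} holds exactly when $\theta\le r/\alpha$. In that case $\Phi$ is Lipschitz into $X^{s-r}$ if and only if $r\ge\alpha$. We call $h_*\in C_c^\infty$ \emph{nontrapping} if every geodesic of its graph tends to infinity in both directions. The flat interface is an example.

\begin{thm}\label{T2}
Let $s>2+\frac d2$. For every admissible pair, \eqref{H} implies $\theta\le r$. Moreover:
\begin{itemize}
\item[(a)] If $d=1$, every admissible pair has loss $1$.
\item[(b)] If $d\ge2$, $h_*$ is nontrapping and $\psi_*\in H^s$, then $(\cB,T)$ has loss $1$ whenever $\cB$ is a small ball about $(h_*,\psi_*)$ and $T$ is small.
\item[(c)] If $d\ge2$, there is $h_*\in C_c^\infty$ such that every admissible pair with $(h_*,0)\in\cB$ has loss $\frac32$.
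\end{itemize}
\end{thm}

\begin{rem}
A $C^1$ map is locally Lipschitz, so by Theorem \ref{T1} the flow map is not $C^1$ near the origin for any $s$. This contains the theorem of \cite{CMSW}. We do not use their computation. In its cubic part, as it appears on arXiv, the linear flow from $\psi_0$ to $h$ is given the size $|\xi|^{1/2}$, whereas its size is $|\xi|^{-1/2}$.
\end{rem}

\begin{rem}
We do not decide whether $\Phi$ is continuous when $s\le\frac12$, or when $s$ lies between $\frac{d+1}2$ and the known well-posedness thresholds.
\end{rem}

Several ideas are borrowed. Phase decoherence as an obstruction to uniform continuity is used by Christ-Colliander-Tao \cite{CCT} and Koch-Tzvetkov \cite{KT}. Bourgain-Li \cite{BL} amplify an oscillation by a background that is small in a critical norm. Our stability estimate combines the phase variable of Joly-M\'etivier-Rauch \cite{JMR} with energies built from time derivatives, as in Rousset-Tzvetkov \cite{RT}. The pairing of local smoothing with maximal functions comes from Kenig-Ponce-Vega \cite{KPV} and, for cubic quasilinear terms, from Marzuola-Metcalfe-Tataru \cite{MMT}. Concentration of waves on elliptic closed geodesics is classical, see Ralston \cite{Ra}.

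Section \ref{S2} collects tools and Section \ref{S3} proves Theorem \ref{T1}. Sections \ref{S4}--\ref{S6} prove Theorem \ref{T2}.

\section{Paralinearization of $\cF$ and the linearized system}\label{S2}

Let $S^m_\nu$ be the class of symbols of order $m$ with $W^{\nu,\infty}$ regularity in $x$. Let $T_a$ be the paradifferential operator with symbol $a$, defined with even cutoffs. We use Bony's calculus as presented in \cite[\S3]{ABZ}. In particular, for $a\in S^m_\nu$ and $b\in S^{m'}_\nu$, the operator
\[
T_aT_b-\sum_{|\alpha|<\nu}\frac1{\alpha!}T_{\p_\xi^\alpha a\,D_x^\alpha b}
\]
has order $m+m'-\nu$, with norm controlled by finitely many seminorms. The analogous statement holds for adjoints. We write $\{a,b\}=\p_\xi a\cdot\p_xb-\p_xa\cdot\p_\xi b$.

In this section $s>2+\frac d2$, and constants depend on $\|u\|_{X^s}$. Write $G=G(h)$ and
\[
B=\frac{G\psi+\nabla h\cdot\nabla\psi}{\la\nabla h\ra^2},\qquad V=\nabla\psi-B\nabla h,\qquad M=\frac1{\la\nabla h\ra}\Big(I-\frac{\nabla h\otimes\nabla h}{\la\nabla h\ra^2}\Big).
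\]
Then $\nabla h\in W^{3/2,\infty}$ and $B,V\in H^{s-1}\subset W^{1,\infty}$. We quote the following from \cite{ABZ}. Gravity enters there only as a bounded linear term, so $g=0$ is allowed.

\smallskip
\noindent(A) Bounded sets of data in $X^s$ give bounded sets of solutions on a common time interval. Two solutions bounded in $C([0,T];X^s)$ satisfy
\begin{equation}\label{weak}
\sup_{[0,T]}\|u-u'\|_{X^{s-3/2}}\lesssim\|u(0)-u'(0)\|_{X^{s-3/2}} .
\end{equation}
Data in $X^\infty$ remain in $X^\infty$ as long as the $X^s$ norm is bounded \cite{PN}. The linearization about such a solution is well posed in every $X^\sigma$. Taking difference quotients, $X^\infty$ solutions therefore depend smoothly on parameters in the data.

\smallskip
\noindent(B) $G$ is symmetric and maps $H^\sigma$ to $H^{\sigma-1}$ for $1\le\sigma\le s$. One has $GB=-\dv V$. The derivative of $G(h)\psi$ with respect to $h$ in the direction $\eta$ is $-G(B\eta)-\dv(V\eta)$.

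\smallskip
\noindent(C) There is $\lambda=\lambda_0+\lambda_1$, with $\lambda_1\in S^0_{1/2}$ and $T_\lambda-T_\lambda^*$ of order $-\frac12$, such that
\begin{equation}\label{para}
\|G\psi-T_\lambda(\psi-T_Bh)+T_V\cdot\nabla h\|_{H^{s+1/2}}\le C(\|h\|_{H^{s+1/2}})\|\psi\|_{H^s}.
\end{equation}
Put $T_\ell=-\dv T_M\nabla$ and
\[
\cL(\eta,\omega)=(\p_t+T_V\cdot\nabla)(\eta,\omega)+(-T_\lambda\omega,T_\ell\eta).
\]
For a solution of \eqref{ww}, the pair $U=(h,\psi-T_Bh)$ satisfies $\|\cL U\|_{X^s}\lesssim1$.

\smallskip
\noindent(D) There are elliptic symbols $p,q,\gamma$ of orders $\frac12,0,\frac32$ such that $T_pT_\lambda-T_\gamma T_q$ and $T_\gamma-T_\gamma^*$ have order $0$, and $T_qT_\ell-T_\gamma T_p$ has order $\frac12$. Their principal parts $p_0,q_0,\gamma_0$ are positive smooth functions of $(\nabla h,\xi)$, even in $\xi$. The remaining parts are one order lower and are linear in $\nabla^2h$, with coefficients smooth in $(\nabla h,\xi)$. Along a solution, the commutators of $\p_t+T_V\cdot\nabla$ with $T_p$ and $T_q$ have orders $\frac12$ and $0$.

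\smallskip
By (B), the linearized equation $\p_t\dot u=D\cF(u)\dot u$ for $\dot u=(\eta,\varphi)$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
\p_t\eta&=G(\varphi-B\eta)-\dv(V\eta),\\
\p_t\varphi&=-g\eta+\dv(M\nabla\eta)-V\cdot\nabla\varphi+BV\cdot\nabla\eta+B\p_t\eta .
\end{aligned}\right.
\end{equation}
Along a solution define
\[
\cP=\p_t+T_V\cdot\nabla+iT_\gamma,\qquad \cS_\sigma(\eta,\omega)=T_\beta(T_p\eta+iT_q\omega),\qquad\beta=\gamma_0^{2\sigma/3}.
\]
Since $\{\gamma_0,\beta\}=0$, (D) gives, for all real $\sigma$ and $m$,
\begin{equation}\label{sym}
\|\cP\cS_\sigma v-\cS_\sigma\cL v\|_{H^m}\lesssim\|v\|_{X^{\sigma+m}} .
\end{equation}
Moreover, with $Z=\cS_\sigma v$,
\begin{equation}\label{inv}
\big\|v-\big(T_{1/(\beta p_0)}\re Z,\ T_{1/(\beta q_0)}\im Z\big)\big\|_{X^{m+1}}\lesssim\|v\|_{X^m}.
\end{equation}
In particular $W=\cS_sU$ and $\cP W$ are bounded in $L^2$. For a smooth symbol $a(t,x,\xi)$ of order zero, the calculus with $\nu=\frac32$ gives
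\begin{equation}\label{obs}
\begin{aligned}
\frac d{dt}\la T_aZ,Z'\ra={}&\la T_{\{\gamma_0,a\}}Z,Z'\ra+\la T_a\cP Z,Z'\ra+\la T_aZ,\cP Z'\ra\\
&+O(\|Z\|_{L^2}\|Z'\|_{L^2}).
\end{aligned}
\end{equation}
The implied constant is bounded by a fixed seminorm of $(a,\p_ta)$. The same holds with the identity in place of $T_a$.

We shall need a version of \eqref{para} for rougher functions.

\begin{lem}\label{DN}
We have $\|(G-T_\lambda)f\|_{H^{s-1/2}}\lesssim\|f\|_{H^{s-1}}$. If $h\in H^\infty$, then $G-T_{\lambda_0}$ is bounded on every $H^\sigma$.
\end{lem}

\begin{proof}
The operator $R=G-\frac12(T_\lambda+T_\lambda^*)$ is symmetric, and it suffices to estimate it. Fix $1+\frac d2<\sigma<s-1$ and apply \eqref{para} to a dyadic block $\Delta_kf$. The corresponding $B$ and $V$ are $O(2^{k\sigma}\|f\|_{L^2})$ in $L^\infty$. Hence, for a sequence $(c_j)\in\ell^2$ determined by $h$,
\[
\|\Delta_jR\Delta_k\|_{L^2\to L^2}\lesssim2^{-j(s+\frac12)+ks}+c_j2^{-j(s-\frac12)+k\sigma}.
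\]
By symmetry we may exchange $j$ and $k$ on the right. Therefore
\[
2^{j(s-\frac12)-k(s-1)}\|\Delta_jR\Delta_k\|_{L^2\to L^2}\lesssim
\begin{cases}2^{k-j}+c_j2^{-k(s-1-\sigma)},&j\ge k,\\ 2^{(j-k)(2s-\frac32)},&j<k.\end{cases}
\]
This matrix is bounded on $\ell^2$, which proves the first claim. The second follows by taking $s$ large and using duality and interpolation for $R$.
\end{proof}

\section{Breakdown of Uniform Continuity}\label{S3}

After the rescaling \eqref{scaling}, our solutions oscillate at unit frequency over a large region. Their Sobolev norms are large, so (A) gives no useful lifespan. We first prove a stability estimate that does not see the size of the region.

\subsection{Stability of oscillatory solutions}
Let $L\ge1$ and $0\le g\le1$. No constant in this subsection depends on $L$ or $g$. We consider functions of $(t,y)$ that depend on a parameter $\vartheta\in\T$, and the vector fields
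\[
\Gamma'=\big(L(\nabla_y-e_1\p_\vartheta),\,\p_\vartheta\big),\qquad\Gamma=(\p_t,\Gamma').
\]
In the variables $Y=y/L$, $\Theta=\vartheta+y_1$ we have $\Gamma'=(\nabla_Y,\p_\Theta)$ and $L^{-d}dy\,d\vartheta=dY\,d\Theta$. Also, $\nabla_y$ is a bounded combination of the fields $\Gamma'$.

Let $\cH^j=H^j(\R^d_Y\times\T_\Theta)$ and $m=d+6$. Then $\cH^{m-1}$ is an algebra contained in $L^\infty_\vartheta W^{4,\infty}_y$. For $v=(\eta,\varphi)$ put
\[
\|v\|_{\cX^\sigma}=L^{-d/2}\|v\|_{L^2_\vartheta X^\sigma},\qquad[v]=\|(\nabla_y\eta,|D_y|^{\frac12}\varphi)\|_{\cH^m}.
\]

\begin{lem}\label{tools}
Let $u$ be smooth in $(t,\vartheta)$ with values in $X^\infty$. With constants depending on a bound for $[u]+[\p_tu]$, and on $n$ in \eqref{multi},
\begin{align}
\|D^n\cF(u)(v_1,\dots,v_n)\|_{\cX^{1/2}}&\lesssim\|v_1\|_{\cX^2}[v_2]\cdots[v_n],\label{multi}\\
\|v\|_{\cX^2}&\lesssim\|D\cF(u)v\|_{\cX^{1/2}}+\|v\|_{\cX^{3/2}},\label{ell}\\
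\|v(t)\|_{\cX^{1/2}}&\lesssim e^{Ct}\Big(\|v(0)\|_{\cX^{1/2}}+\int_0^t\|\p_tv-D\cF(u)v\|_{\cX^{1/2}}\Big).\label{en}
\end{align}
\end{lem}

\begin{proof}
Flatten the domain by a vertical shift, and let $\nabla\phi$ denote the gradient in $(y,z)$. Then $Gf=e_{d+1}\cdot P\nabla\phi|_{z=0}$, where
\[
\dv(P\nabla\phi)=0\ \text{ in }z<0,\qquad\phi|_{z=0}=f,\qquad P=\begin{pmatrix}I&-\nabla h\\-\nabla h^T&\la\nabla h\ra^2\end{pmatrix}.
\]
In particular $\la Gf,f\ra=\iint P\nabla\phi\cdot\nabla\phi\sim\||D|^{1/2}f\|_{L^2}^2$. More generally, suppose that $J=P\nabla\phi+K$ is divergence free and $\phi|_{z=0}=f$. For each $\vartheta$ and $0\le\sigma\le2$,
\begin{equation}\label{E}
\|\nabla\phi\|_{L^2_zH^\sigma}+\|J_{d+1}|_{z=0}\|_{H^{\sigma-1/2}}\lesssim\||D|^{\frac12}f\|_{H^\sigma}+\|K\|_{L^2_zH^\sigma}.
\end{equation}
For $\sigma=0$ this is the variational estimate, with the lifting $e^{z|D|}f$, together with the normal trace theorem. Differentiation in $y$ and interpolation give the other values of $\sigma$. Differentiating with $\Gamma'$ instead, we get \eqref{E} with $\cH^m$ and $\cH^{m-1}$ in place of $H^\sigma$ and $H^{\sigma-1/2}$.

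For $S\subset\{1,\dots,n\}$, let $\phi_S$ and $P_S$ be the derivatives of the potential of $u$ and of $P$ in the directions $v_j$, $j\in S$. Then $\phi_S$ solves the problem above with $K=\sum_{S'\subsetneq S}P_{S\setminus S'}\nabla\phi_{S'}$. Its boundary value is $\psi$, $\varphi_j$ or $0$, according as $S=\emptyset$, $S=\{j\}$ or $|S|\ge2$. By induction on $S$, the gradient $\nabla\phi_S$ is bounded in $L^2_z\cH^m$ by $\prod_{j\in S}[v_j]$. If $1\in S$, a second induction bounds it in $L^2_\vartheta L^2_zH^{3/2}$, normalized by $L^{-d/2}$, with $\|v_1\|_{\cX^2}$ in place of $[v_1]$. Here the factor not containing $v_1$ is placed in $L^\infty_\vartheta W^{2,\infty}_y$. So the derivatives of $G(h)\psi$ obey the corresponding bounds in $\cH^{m-1}$ and in $L^2_\vartheta H^1$. The second component of $\cF$ has the form $-gh+\dv F_1(\nabla h)+F_2(\nabla h,\nabla\psi,G\psi)$ with $F_1,F_2$ smooth, and \eqref{multi} follows. We have also shown that $\nabla h$, $B$, $V$ and their time derivatives are bounded in $L^\infty_\vartheta W^{4,\infty}_y$.

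The other two estimates hold for each fixed $\vartheta$. Put $\omega=\varphi-B\eta$ and $\Lambda=\la D\ra^{3/2}$. Using \eqref{E} with $f=0$ and $K=[\Lambda,P]\nabla\phi$, where $\phi$ now extends $\omega$, we get $\|[\Lambda,G]\omega\|_{H^{-1/2}}\lesssim\|\omega\|_{H^1}$. Coercivity of $G$ then gives
\[
\|\omega\|_{H^2}\lesssim\|G\omega\|_{H^1}+\|\omega\|_{H^{3/2}}.
\]
The second line of \eqref{lin} controls $\dv(M\nabla\eta)$ in $H^{1/2}$, hence $\eta$ in $H^{5/2}$. The first line controls $G\omega$ in $H^1$. This proves \eqref{ell}.

In terms of $\omega$, the system \eqref{lin} reads
\[
\p_t\eta+\dv(V\eta)=G\omega,\qquad\p_t\omega+V\cdot\nabla\omega+(g+\p_tB+V\cdot\nabla B)\eta=\dv(M\nabla\eta).
\]
Differentiate in time the quantity
\[
\la G\omega,\omega\ra+\la M\nabla\eta,\nabla\eta\ra+\|(\eta,\omega)\|_{H^{-1}}^2\sim\|v\|_{X^{1/2}}^2 .
\]
The two terms $\la G\omega,\dv(M\nabla\eta)\ra$ cancel. Next,
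\[
\la(\p_tG)\omega,\omega\ra=\iint\p_tP\,\nabla\phi\cdot\nabla\phi,\qquad\la G\omega,V\cdot\nabla\omega\ra=\iint P\nabla\phi\cdot\nabla(V\cdot\nabla_y\phi).
\]
Both are $O(\|\omega\|_{H^{1/2}}^2)$, the second after an integration by parts in $y$. Likewise $\la M\nabla\eta,\nabla\dv(V\eta)\ra=O(\|\eta\|_{H^1}^2)$. The remaining terms are directly $O(\|v\|_{X^{1/2}}^2)$, and Gronwall's inequality gives \eqref{en}.
\end{proof}

\begin{prop}\label{stab}
Fix $A>0$ and constants $C_\alpha$. Let $\bar u(t,\vartheta)$, $0\le t\le A$, and $w_0(\vartheta)$ be smooth with values in $X^\infty$. Suppose that for all multi-indices $\alpha$,
\[
[\Gamma^\alpha\bar u]\le C_\alpha,\qquad\|\Gamma^\alpha(\p_t\bar u-\cF(\bar u))\|_{\cX^{1/2}}\le C_\alpha\epsilon,\qquad\|\Gamma'^\alpha w_0\|_{\cX^{1/2}}\le C_\alpha\epsilon .
\]
If $\epsilon$ is small enough, then for every $\vartheta$ the solution $u=\bar u+w$ with data $\bar u(0)+w_0$ exists in $X^\infty$ on $[0,A]$, and
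\[
E(t):=\sum_{|\alpha|\le2m}\|\Gamma^\alpha w(t)\|_{\cX^{1/2}}\lesssim\epsilon .
\]
\end{prop}

\begin{proof}
At $t=0$, the equation and \eqref{multi} show that every $\Gamma^\alpha w$ is $O(\epsilon)$ in $\cX^{1/2}$, by induction on the number of time derivatives. We now work on an interval where $E\le1$. There $[\Gamma^\beta w]\lesssim1$ for $|\beta|\le m$.

Since $\cF$ commutes with translations, the chain rule gives
\begin{equation}\label{diffd}
\p_t\Gamma^\alpha w=D\cF(u)\Gamma^\alpha w+R_\alpha,\qquad|\alpha|\le2m .
\end{equation}
Apart from the derivative of the residual, $R_\alpha$ is a sum of averages of terms $D^n\cF(\bar u+\varsigma w)(\cdots)$ with $n\ge2$ and $0\le\varsigma\le1$. Their arguments are derivatives $\Gamma^\beta\bar u$ or $\Gamma^\beta w$, of total order $|\alpha|$. At least one argument involves $w$, and each such argument has $|\beta|\le(|\alpha|-1)_+$. Put the one of highest order in the first slot of \eqref{multi}. The other derivatives of $w$ have order at most $m$, so
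\[
\|R_\alpha\|_{\cX^{1/2}}\lesssim\epsilon+\sum_{|\beta|\le(|\alpha|-1)_+}\|\Gamma^\beta w\|_{\cX^2}.
\]

If $|\beta|\le2m-2$, then $\|\Gamma^\beta w\|_{\cX^2}\lesssim E$, since $\nabla_y$ is a combination of the fields. If $|\beta|=2m-1$, then \eqref{ell} and \eqref{diffd} give
\[
\|\Gamma^\beta w\|_{\cX^2}\lesssim\|\p_t\Gamma^\beta w\|_{\cX^{1/2}}+\|R_\beta\|_{\cX^{1/2}}+\|\Gamma^\beta w\|_{\cX^{3/2}}\lesssim\epsilon+E .
\]
Hence every $R_\alpha$ is $O(\epsilon+E)$. By \eqref{en} and Gronwall's inequality, $E\lesssim\epsilon$, which improves the assumption $E\le1$. For fixed $L$, the quantity $E$ controls $\sup_\vartheta\|w\|_{X^m}$. So the solutions continue up to time $A$ by (A).
\end{proof}

To return to the original variables we use the following observation. Let $F\in C_c^\infty(\R^d\times\T)$ have first Fourier coefficient $F^{(1)}(Y)$, and suppose that $f(y)=F(y/L,y_1)+o(L^{d/2})$ in $L^2$ as $L\to\infty$. The part of $f$ with frequencies $|\xi-e_1|<\frac12$ has norm $L^{d/2}(\|F^{(1)}\|_{L^2}+o(1))$. Consequently, for $N\ge1$,
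\begin{equation}\label{back}
\|N^{-1}f(N\,\cdot)\|_{H^{s+1/2}}\ge c_s\,N^{s-\frac12}(L/N)^{\frac d2}\big(\|F^{(1)}\|_{L^2}-o(1)\big).
\end{equation}

\subsection{Candidate data for $s>\frac12$}
We place a short wave on a smooth background.

\begin{lem}\label{short}
Let $\bar u$ be the solution with data $\bar u_0=(\bar h_0,\bar\psi_0)\in C_c^\infty$. Let $a\in C_c^\infty$, $A>0$ and $0<\epsilon_N\to0$. For large $N$, the solution $u$ with data
\[
\bar u_0+\big(0,\ \epsilon_NN^{-\frac12}a(x)\cos Nx_1\big)
\]
exists in $X^\infty$ on $[0,AN^{-3/2}]$. For $0\le t\le A$,
\[
\epsilon_N^{-1}(h^N-\bar h^N)(t,y)=\big(a\rho\sin(\gamma_0t)\big)(y/N)\cos y_1+o(N^{d/2})\quad\text{in }L^2,
\]
where $\rho$ and $\gamma_0$ are evaluated at $(\nabla\bar h_0,e_1)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{stab} with $L=N$ to $\bar u^N$ and $w_0=\epsilon_N(0,a(Y)\cos\Theta)$. Its hypotheses hold because $(\nabla_y\bar h^N,|D_y|^{1/2}\bar\psi^N)=(\nabla\bar h,|D|^{1/2}\bar\psi)(N^{-3/2}t,Y)$. By \eqref{multi},
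\[
\p_tw-D\cF(\bar u^N)w=O(\epsilon_N^2)\quad\text{in }\cX^{1/2}.
\]
Let $w_*=a(Y)\cos\Theta\,(\rho\sin\gamma_0t,\cos\gamma_0t)$. For the solution $\bar u^N$, the coefficients $B$, $V$, $gN^{-2}$ and $\nabla\bar h^N(t)-\nabla\bar h^N(0)$ are $O(N^{-1/2})$ with all their derivatives. On functions $b(Y)\cos\Theta$, the operators $G$ and $-\dv M\nabla$ act as multiplication by $\lambda_0$ and $\ell_0$, up to $O(N^{-1})$. For $G$ this is Lemma \ref{DN}, applied in the original variables. Thus $\p_tw_*-D\cF(\bar u^N)w_*=O(N^{-1/2})$ in $\cX^{1/2}$.

By \eqref{en}, $w/\epsilon_N-w_*\to0$ in $\cX^{1/2}$. The $\vartheta$-derivative of this difference is bounded there, so the convergence is uniform in $\vartheta$. Now take $\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $s>\frac12$]
Let $\cB$ have radius $4\kappa$, and let $\cB'$ be the concentric ball of radius $\kappa$. We take $\bar u_0\in\cB'\cap C_c^\infty$, $\|a\|_{L^2}=1$ and $\epsilon_N=\kappa N^{1/2-s}$. The $X^s$ norm of the short wave tends to $\kappa/\sqrt2$, so the data in Lemma \ref{short} belong to $\cB$ for large $N$.

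(a) Choose $\bar h_0\not\equiv0$, and choose $a$ supported where $\p_1\bar h_0\ne0$. Add the same short wave to $\bar u_0$ and to $\bar u_0'=\bar u_0+\delta(\bar h_0,0)$, where $\delta>0$ is small. The two data differ by $O(\delta)$ in $X^s$. By \eqref{weak} at high regularity, so do the backgrounds $\bar u$ and $\bar u'$.

By \eqref{k}, $0<\gamma_0'<\gamma_0$ on $\supp a$. Hence the mean over $[0,A]$ of
\[
\|a(\rho\sin\gamma_0t-\rho'\sin\gamma_0't)\|_{L^2}^2
\]
tends to $\frac12\int a^2(\rho^2+\rho'^2)\ge1$ as $A\to\infty$. Fix $t=t(\delta)$ at which this quantity exceeds $\frac12$. By Lemma \ref{short} and \eqref{back}, for large $N$ the two solutions are at distance at least $c\kappa-O(\delta)$ in $X^s$ at time $tN^{-3/2}$. Here $c>0$ is independent of $\delta$. Let $\delta\to0$, choosing $N$ large for each $\delta$.

(b) For $s\le\frac{d+1}2$ the space $H^{s+1/2}$ does not embed in $W^{1,\infty}$. Given $R$, we can therefore choose $\bar u_0\in\cB'\cap C_c^\infty$ with $|\nabla\bar h_0(x_0)|>R$ at some point $x_0$. Put $t=\pi/(2\gamma_0(x_0))$ and support $a$ so close to $x_0$ that $\|a\rho\sin\gamma_0t\|_{L^2}\ge R$. For large $N$ we obtain $\|(u-\bar u)(tN^{-3/2})\|_{X^s}\ge c\kappa R$, while $\bar u(tN^{-3/2})\in\cB$. Let $R\to\infty$.
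\end{proof}

\subsection{Candidate data for $s\le\frac12$}
Here the wave serves as its own background. For $g=0$ and $d=1$, Crapper \cite{Cr} found an explicit smooth family of $2\pi$-periodic traveling waves
\[
(H_\mu,\Psi_\mu)(y-c_\mu t),\qquad H_\mu(\Theta)=\mu\cos\Theta+O(\mu^2),\qquad c_\mu=(1+\mu^2/4)^{-1/4}.
\]
For small $\mu$ these are graphs, and they vanish for $\mu=0$. The function $\Psi_\mu$ is odd, and we normalize $H_\mu$ to have mean zero. The potential and all its derivatives decay exponentially with depth. For small $a\in C_c^\infty(\R^d)$, $a\ge0$, put
\[
\bar u_a=(H_{a(Y)},\Psi_{a(Y)})\big(\Theta-c_{a(Y)}t\big).
\]

\begin{lem}\label{crapper}
On each interval $[0,A]$, the function $\bar u_a$ satisfies the hypotheses of Proposition \ref{stab} with $w_0=0$ and $\epsilon=L^{-1}+g$.
\end{lem}

\begin{proof}
The function $\bar u_a$ is a fixed smooth function of $(t,Y,\Theta)$, compactly supported in $Y$. This gives the bounds on $[\Gamma^\alpha\bar u_a]$. If $\nabla_y=e_1\p_\Theta+L^{-1}\nabla_Y$ is replaced by $e_1\p_\Theta$ and $g$ by $0$, then $\bar u_a$ is an exact solution. So only the nonlocal term needs attention.

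Let $\phi_0(t,Y,\Theta,z)$ be the flattened periodic potential, and let $J^0$ be its flux computed with $e_1\p_\Theta$ in place of $\nabla_y$. Then $\dv J^0=L^{-1}\p_{Y_1}J^0_1$. Hence
\[
J^1=J^0-L^{-1}e_{d+1}\int_{-\infty}^z\p_{Y_1}J_1^0\,dz'
\]
is divergence free. The field $K=P\nabla\phi_0-J^1$ and all its $\Gamma$-derivatives are $O(L^{-1})$ in $L^2_z\cH^0$. If $\phi$ is the true potential, then $P\nabla(\phi-\phi_0)+K=P\nabla\phi-J^1$ is divergence free, and $\phi-\phi_0$ vanishes at $z=0$. Differentiating with $\Gamma$ and applying \eqref{E} inductively shows that $G(h)\psi-J^0_{d+1}|_{z=0}$ is $O(L^{-1})$, with all its $\Gamma$-derivatives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $s\le\frac12$]
Fix $a\not\equiv0$ as above and put $a'=(1+\delta)a$. For a small $\kappa>0$, define $L$ by
\[
N^{s-\frac12}(L/N)^{\frac d2}=\kappa,\qquad\text{so that}\qquad L\ge\kappa^{2/d}N .
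\]
Let $u$ and $u'$ be the solutions whose rescalings \eqref{scaling} start from $\bar u_a(0)$ and $\bar u_{a'}(0)$, with $\vartheta=0$.

The profiles are smooth and have mean zero in $\Theta$. So the part of the data at frequencies below $N/2$ has relative size $O(L^{-\infty})=O(N^{-\infty})$. For large $N$ the data therefore have $X^s$ norm $O(\kappa)$, and their difference has norm $O(\kappa\delta)$. Fix $\kappa$ so that they lie in $\cB$.

The first Fourier coefficient $b(\mu)$ of $H_\mu$ is $\mu/2+O(\mu^2)$, and $c_{a'}\ne c_a$ wherever $a\neq0$. Averaging in time as before, we find $t=t(\delta)$ with
\[
\|b(a)e^{-ic_at}-b(a')e^{-ic_{a'}t}\|_{L^2}\ge\|b(a)\|_{L^2}>0 .
\]
Apply Lemma \ref{crapper} and Proposition \ref{stab} with gravity $gN^{-2}$, and then \eqref{back}. For large $N$, both solutions exist up to time $tN^{-3/2}$. At that time they are at distance at least $c\kappa$ in $X^s$, with $c$ independent of $\delta$. Let $\delta\to0$.
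\end{proof}

\section{The Lipschitz Threshold for the Flow Map}\label{S4}

From now on $s>2+\frac d2$. This section proves that one derivative suffices.

\begin{prop}\label{upper}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{T2},
\[
\sup_{0\le t\le T}\|\Phi_t(u_0)-\Phi_t(u_0')\|_{X^{s-1}}\lesssim\|u_0-u_0'\|_{X^{s-1}},\qquad u_0,u_0'\in\cB .
\]
\end{prop}

Let $u$ be a solution with data in $\cB\cap X^\infty$, and let $\dot u=(\eta,\varphi)$ be an $X^\infty$ solution of \eqref{lin}. All constants will be uniform over $\cB$. The first lemma says that the terms of \eqref{lin} which lose derivatives in $X^{s-1}$ are cubic.

\begin{lem}\label{cubic}
Let $v=(\eta,\omega)$ with $\omega=\varphi-T_B\eta$. Then
\[
\|\cL v-(T_{m_1}\psi,T_{m_2}h)\|_{X^{s-1}}\lesssim\|\dot u\|_{X^{s-1}},
\]
where $m_n=\sum_{i,j}\p_i\eta\,\p_jh\,m_n^{ij}(\nabla h,\xi)$, with $m_n^{ij}$ smooth and homogeneous of degree $n$ in $\xi$.
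\end{lem}

\begin{proof}
Note that $\eta\in H^{s-1/2}\subset W^{3/2,\infty}$ and $\nabla\varphi,\p_t\eta\in H^{s-2}\subset L^\infty$.

We treat the first line of \eqref{lin} modulo $H^{s-1/2}$. The Bony remainders of $B\eta$ and $V\eta$ lie in $H^{s+1/2}$, and $T_{\dv V}\eta\equiv0$. Lemma \ref{DN} allows us to replace $G$ by $T_\lambda$, and it gives $\dv V=-GB\equiv-T_\lambda B$. Therefore
\begin{align*}
\p_t\eta+T_V\cdot\nabla\eta-T_\lambda\omega&\equiv-[T_\lambda,T_\eta]B-T_{\nabla\eta}\cdot V\\
&\equiv T_{i\p_\xi\lambda_0\cdot\nabla\eta}B-T_{\nabla\eta}\cdot V .
\end{align*}
By \eqref{para}, $B\equiv T_b\psi$ and $V\equiv T_{i\xi-b\nabla h}\psi$, where $b=(\lambda_0+i\nabla h\cdot\xi)/\la\nabla h\ra^2$. So we may take
\[
m_1=\nabla\eta\cdot(ib\,\p_\xi\lambda_0-i\xi+b\nabla h).
\]
At $\nabla h=0$ we have $b=\lambda_0=|\xi|$, so $m_1$ vanishes there.

We treat the second line modulo $H^{s-1}$. We have $V\cdot\nabla\varphi\equiv T_V\cdot\nabla\varphi$, $BV\cdot\nabla\eta\equiv T_V\cdot\nabla T_B\eta$ and $B\p_t\eta\equiv T_B\p_t\eta$. By (B), $\p_tB\in H^{s-5/2}\subset C_*^{-1/2}$, so $T_{\p_tB}\eta\equiv0$. Hence
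\[
\p_t\omega+T_V\cdot\nabla\omega+T_\ell\eta\equiv\sum_{i,j}\p_iT_{\p_j\eta}(M_{ij}-\delta_{ij})\equiv T_{m_2}h .
\]
The last step is Bony's linearization of $M$, and
\[
m_2=-\sum_{i,j,l}\p_j\eta\,(\p_{\zeta_l}M_{ij})(\nabla h)\,\xi_i\xi_l .
\]
Since $M$ is even in $\zeta$, this also vanishes at $\nabla h=0$.
\end{proof}

\subsection{Maximal function and local smoothing bounds}
Let $\chi_j=\chi(\cdot-j)$, $j\in\mathbb Z^d$, be a partition of unity with $0\le\chi\in C_c^\infty$. On a time interval $[0,t]\subset[0,T]$ put
\[
\cM(f)^2=\sum_j\|\chi_jf\|_{L^\infty_{t,x}}^2,\qquad\|Z\|_{LS}=\|Z\|_{L^\infty L^2}+\sup_j\|\chi_jZ\|_{L^2H^{1/4}} .
\]
Let $\|F\|_{LS^*}$ be the supremum of $\int_0^t|\la F,Z\ra|$ over $\|Z\|_{LS}\le1$.

\begin{lem}\label{maximal}
For every $\sigma$ and every smooth $v$,
\[
\sum_j\sup_{[0,t]}\|\chi_jv\|_{X^{\sigma-1/2}}^2\lesssim\|v(0)\|_{X^\sigma}^2+\int_0^t\big(\|v\|_{X^\sigma}^2+\|\cL v\|_{X^{\sigma-1}}^2\big).
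\]
\end{lem}

\begin{proof}
Let $Z=\cS_{\sigma-1/2}v$. By \eqref{inv}, $\|Z\|_{L^2}^2+\|v\|_{X^{\sigma-1}}^2\sim\|v\|_{X^{\sigma-1/2}}^2$. By \eqref{obs} and \eqref{sym}, the time derivative of the left side is bounded by
\[
\|Z\|_{H^{1/2}}^2+\|\cP Z\|_{H^{-1/2}}^2+\|v\|_{X^{\sigma-1/2}}\|\p_tv\|_{X^{\sigma-3/2}}\lesssim\|v\|_{X^\sigma}^2+\|\cL v\|_{X^{\sigma-1}}^2 .
\]
Apply this to each $\chi_jv$, integrate and sum. It remains to check that
\[
\sum_j\|[\cL,\chi_j]v\|_{X^{\sigma-1}}^2\lesssim\|v\|_{X^\sigma}^2 .
\]
The sum is the average of $\|[\cL,\sum_j\pm\chi_j]v\|_{X^{\sigma-1}}^2$ over independent signs. The functions $\sum_j\pm\chi_j$ are uniformly bounded with all their derivatives, so the commutator estimate gives the claim.
\end{proof}

\begin{lem}\label{pair}
Let $e=f_1f_2\,b$, where $f_i=f_i(t,x)$ and $b(t)$ is bounded in $S^{1/2}_{1/2}$. Then
\[
\|T_eZ\|_{LS^*}\lesssim\cM(f_1)\cM(f_2)\|Z\|_{LS}+\int_0^t\|f_1\|_{H^{s-3/2}}\|f_2\|_{H^{s-3/2}}\|Z\|_{L^2}.
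\]
\end{lem}

\begin{proof}
Let $\tilde\chi_j$ be the sum of those $\chi_i$ whose supports meet $\supp\chi_j$. The operator $T_{\chi_je}-\tilde\chi_jT_{\chi_je}\tilde\chi_j$ is bounded on $L^2$, with norm $\lesssim\prod_i\|\tilde\chi_jf_i\|_{W^{1/2,\infty}}$. Since $H^{s-3/2}\subset W^{1/2,\infty}$, summing in $j$ gives the second term. The first term comes from
\[
|\la T_{\chi_je}\tilde\chi_jZ,\tilde\chi_jZ'\ra|\lesssim\|\tilde\chi_jf_1\|_{L^\infty}\|\tilde\chi_jf_2\|_{L^\infty}\|\tilde\chi_jZ\|_{H^{1/4}}\|\tilde\chi_jZ'\|_{H^{1/4}},
\]
on integrating in time and using the Cauchy-Schwarz inequality in $j$.
\end{proof}

Lemma \ref{maximal}, applied to $U$ with $\sigma=s$, gives
\begin{equation}\label{maxh}
\sum_j\sup_{[0,T]}\|\chi_jh\|_{H^s}^2\lesssim1,\qquad\text{hence}\qquad\cM(\nabla h)+\cM(\nabla^2h)\lesssim1 .
\end{equation}

\begin{lem}\label{smooth}
In cases {\rm(a)} and {\rm(b)} of Theorem \ref{T2}, $\|Z\|_{LS}\lesssim\|Z(0)\|_{L^2}+\|\cP Z\|_{LS^*}$.
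\end{lem}

\begin{proof}
We follow Doi's method, as \cite{ABZ} does for $d=1$. Let $\kappa'=\upsilon^2$, where $\upsilon\in C_c^\infty(\R)$ equals $1$ on a large interval. Set $a_j^0=\sum_i\kappa(x_i-j_i)\xi_i/|\xi|$.

If $d=1$, take $a_j=a_j^0$. Then $\{\gamma_0,a_j\}=\frac32\la h_x\ra^{-3/2}\upsilon(x-j)^2|\xi|^{1/2}$. This is the square of a symbol in $S^{1/4}_{3/2}$ which is elliptic on $\supp\chi_j$. Therefore
\begin{equation}\label{pos}
\re\la T_{\{\gamma_0,a_j\}}Z,Z\ra\ge c\|\chi_jZ\|_{H^{1/4}}^2-C\|Z\|_{L^2}^2 .
\end{equation}

If $d\ge2$, let $\gamma_*=\gamma_0(\nabla h_*,\xi)$. The metric of the graph of $h_*$ is smooth, nontrapping, and Euclidean outside a compact set. For such a metric, Doi \cite{Doi} constructs a real smooth symbol $a_*$ of order zero with
\[
\{\gamma_*,a_*\}\ge\la x\ra^{-2}|\xi|^{1/2}-C\qquad\text{for }|\xi|\ge1 .
\]
(His statement concerns the Hamiltonian $\gamma_*^{4/3}$, and this one follows by the chain rule.) Take $a_j=a_j^0+Ka_*$ with $K$ large. Then $\{\gamma_*,a_j\}\ge\chi_j^2|\xi|^{1/2}-C$ uniformly in $j$. The sharp G\aa rding inequality gives \eqref{pos} with $\gamma_*$ in place of $\gamma_0$.

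Since $\p_\zeta\gamma_0=0$ at $\zeta=0$, the error $\{\gamma_0-\gamma_*,a_j\}$ is a sum of symbols as in Lemma \ref{pair}. In each, $f_1$ is a first or second derivative of $h-h_*$, and $f_2$ is a first or second derivative of $h$ or $h_*$. We have
\[
\sum_j\sup_{[0,T]}\|\chi_j(h-h_*)\|_{L^2}^2\lesssim\|h(0)-h_*\|_{L^2}^2+T^2 .
\]
Interpolating with \eqref{maxh}, we see that $\cM(f_1)$ is as small as we like when $\cB$ and $T$ are small.

In both cases, integrate \eqref{obs} with $Z'=Z$, first for the identity and then for $T_{a_j}$. The operators $T_{a_j}$ and their adjoints are uniformly bounded on $LS$. We obtain
\[
\|Z\|_{LS}^2\lesssim\|Z(0)\|_{L^2}^2+\Big(\|\cP Z\|_{LS^*}+\varepsilon\|Z\|_{LS}+\int_0^t\|Z\|_{L^2}\Big)\|Z\|_{LS}
\]
with $\varepsilon$ small. Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Lemma \ref{smooth} gives $\|W\|_{LS}\lesssim1$. Let $v$ be as in Lemma \ref{cubic}, and put
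\[
Q(t)^2=\|\dot u(0)\|_{X^{s-1}}^2+\int_0^t\|\dot u\|_{X^{s-1}}^2 .
\]
By that lemma, $\|\cL v\|_{X^{s-3/2}}\lesssim\|\dot u\|_{X^{s-1}}$. So Lemma \ref{maximal} with $\sigma=s-1$ gives
\[
\cM(\nabla\eta)+\|v(t)\|_{X^{s-3/2}}\lesssim Q(t).
\]

Let $Z=\cS_{s-1}v$. Use \eqref{inv} to express $h$ and $\psi$ through $W$, noting that $T_Bh\in H^{s+1/2}$. By \eqref{sym} and Lemma \ref{cubic},
\[
\cP Z=T_e\re W+T_{e'}\im W+O_{L^2}(\|\dot u\|_{X^{s-1}}).
\]
Here $e$ and $e'$ are sums of symbols $\p_i\eta\,\p_jh\,b(\nabla h,\xi)$ of order $\frac12$. By Lemma \ref{pair} and \eqref{maxh}, $\|\cP Z\|_{LS^*}\lesssim Q(t)$. Lemma \ref{smooth} and \eqref{inv} then give $\|\dot u(t)\|_{X^{s-1}}\lesssim Q(t)$. By Gronwall's inequality,
\[
\|\dot u(t)\|_{X^{s-1}}\lesssim\|\dot u(0)\|_{X^{s-1}} .
\]
Integrating along the segment from $u_0$ to $u_0'$ proves the proposition for data in $X^\infty$. The general case follows from \eqref{weak}, density and weak lower semicontinuity of the norm.
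\end{proof}

\section{Breakdown of H\"older Regularity}\label{S5}

Let $(\cB,T)$ be admissible and suppose that \eqref{H} holds. We show that short waves must then avoid the set where $k>0$.

\subsection{Candidate data}
Fix $\bar u_0=(\bar h_0,\bar\psi_0)\in\cB\cap C_c^\infty$, a point $(x_0,\xi_0)$ with $\xi_0\ne0$, and exponents $b,c>0$ with
\begin{equation}\label{bc}
\theta b>r,\qquad b+c<\tfrac32 .
\end{equation}
Put $\delta=N^{-b}$ and $t_N=N^{-c}$. Let $f\ne0$ be small and real, with $\hat f\in C_c^\infty$, and set
\[
w_N=\big(0,\ N^{\frac d4-s}f(N^{\frac12}(x-x_0))\cos(N\xi_0\cdot x)\big).
\]
Let $\bar u,\bar u',u,u'$ be the solutions with data
\[
\bar u_0,\qquad\bar u_0+\delta(\bar h_0,0),\qquad\bar u_0+w_N,\qquad\bar u_0+\delta(\bar h_0,0)+w_N .
\]
For large $N$ all four data lie in $\cB$. Bars and primes indicate to which solution an object belongs, and $\bar\gamma_0=\gamma_0(\nabla\bar h(t,x),\xi)$. Let $\Pi_N$ denote any smooth projection to an annulus $|\xi|\sim N$.

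By \eqref{weak} and interpolation, $\|u-\bar u\|_{X^{s-\sigma}}\lesssim N^{-\sigma}$ for $0\le\sigma\le\frac32$. By (B), the map $u\mapsto(B,V)$ is Lipschitz from $X^{s-1}$ to $H^{s-2}$ on bounded sets of $X^s$. Therefore
\[
N^{\frac32}\|\nabla(h-\bar h)\|_{L^\infty}+N^{\frac12}\|\nabla^2(h-\bar h)\|_{L^\infty}+N\|V-\bar V\|_{L^\infty}\lesssim1 .
\]
So $\Pi_N(\cP-\bar\cP)$ is uniformly bounded on $L^2$. The same holds with primes, and we conclude that
\begin{equation}\label{freeze}
\|\Pi_N\bar\cP W\|_{L^2}+\|\Pi_N\bar\cP'W'\|_{L^2}\lesssim1 .
\end{equation}

Also $u-u'\to0$ in $X^{s-1/2}$. Hence the linear operators taking $u$ to $W$ and $u'$ to $W'$ differ by $o(1)$ as maps from $X^s$ to $L^2$. By \eqref{H} and \eqref{bc}, uniformly in time,
\begin{equation}\label{close}
\|\Pi_N(W-W')\|_{L^2}\lesssim N^r\delta^\theta+o(1)\to0 .
\end{equation}

For a smooth symbol $a(t,x,\xi)$ supported in a fixed annulus in $\xi$, write $a_N=a(t,x,\xi/N)$ and $\la a\ra_t=\la T_{a_N}W,W\ra(t)$. By \eqref{obs} for $\bar\cP$, by \eqref{freeze}, and by the sharp G\aa rding inequality, there is $K=K(d)$ such that
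\begin{gather}
|\la a\ra_t|+\Big|\frac d{dt}\la a\ra_t-N^{\frac12}\la\{\bar\gamma_0,a\}\ra_t\Big|\lesssim\|a\|_{C^K},\label{O1}\\
\re\la a\ra_t\ge-CN^{-1}\|a\|_{C^K}\qquad\text{if }a\ge0 .\label{O2}
\end{gather}
At $t=0$ we have $h=\bar h_0$. So $W(0)$ is a fixed elliptic operator applied to $w_N$, plus a term bounded in every $H^\sigma$. Hence, for some $m_0>0$,
\begin{equation}\label{O3}
\la a\ra_0=m_0\big(a(0,x_0,\xi_0)+a(0,x_0,-\xi_0)\big)+O(N^{-\frac12}\|a\|_{C^K}).
\end{equation}
By \eqref{O1} and \eqref{O2}, along a subsequence there is a positive Radon measure $\mu$ on $\R^d\times(\R^d\setminus0)$ such that
\[
\frac1{t_N}\int_0^{t_N}\la a\ra_t\,dt\to\int a\,d\mu\qquad\text{for all }a=a(x,\xi)\in C_c^\infty .
\]

\subsection{Loss of phase coherence}

\begin{prop}\label{dephase}
The function $k=k(\nabla\bar h_0(x),\xi)$ of \eqref{k} vanishes on $\supp\mu$.
\end{prop}

\begin{proof}
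The difference $\bar u'-\bar u$ and its time derivative are $O(\delta)$ in every $X^\sigma$. Thus $\bar h'-\bar h=\delta\bar h_0+O(\delta t_N)$ on $[0,t_N]$, and as operators on $L^2$,
\[
\Pi_N(\bar\cP-\bar\cP')=i\delta\,\Pi_NT_k+o(\delta N^{\frac32}).
\]
Take $a=\upsilon(\bar\gamma_0)$ with $0\le\upsilon\in C_c^\infty(0,\infty)$, so that $\{\bar\gamma_0,a\}=0$. By \eqref{obs}, \eqref{freeze} and \eqref{close}, uniformly on $[0,t_N]$,
\begin{align*}
\frac d{dt}\la T_{a_N}W',W\ra&=\la T_{a_N}(\bar\cP-\bar\cP')W',W\ra+O(1)\\
&=i\delta N^{\frac32}\big(\la ak\ra_t+o(1)\big).
\end{align*}
The integral of the left side over $[0,t_N]$ is bounded, whereas $t_N\delta N^{3/2}\to\infty$ by \eqref{bc}. Since $k$ has compact support in $x$, we get $\int a|_{t=0}\,k\,d\mu=0$. As $k\ge0$ and $\upsilon$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}, except for {\rm(c)}]
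Suppose that \eqref{H} holds with $\theta>r$. We can then satisfy \eqref{bc} with $b<1$ and $c>\frac12$. Choose $\bar h_0\not\equiv0$, and choose $(x_0,\xi_0)$ where $k>0$. Since $N^{1/2}t_N\to0$, \eqref{O1} and \eqref{O3} show that $\mu$ has an atom at $(x_0,\xi_0)$. This contradicts Proposition \ref{dephase}.

Conversely, in cases (a) and (b), interpolation between Proposition \ref{upper} and the uniform bound in $X^s$ gives \eqref{H} for $\theta\le r$.
\end{proof}

\section{Trapping Interfaces}\label{S6}

Let $d\ge2$. To obtain the loss $\frac32$ we must keep a short wave on the sloping region for a time $N^{-c}$, with $c$ arbitrarily small.

\begin{lem}\label{geod}
There is $h_*\in C_c^\infty(\R^d)$ whose graph has a closed geodesic with Floquet multipliers $e^{\pm i\alpha_j}$, $1\le j\le d-1$, where $\pi,\alpha_1,\dots,\alpha_{d-1}$ are rationally independent.
\end{lem}

\begin{proof}
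Take the skew quadrilateral in $\R^3$ with successive vertices
\[
(1,0,1),\quad(0,1,-1),\quad(-1,0,1),\quad(0,-1,-1).
\]
Round each corner smoothly and convexly within the plane of its two edges. This gives a closed curve $\mathbf c$, parametrized by arclength, whose horizontal projection is embedded.

At the first corner the tangent is $\cos\alpha\,e_2-\sin\alpha\,e$, where $e=(1,0,2)/\sqrt5$ and $|\alpha|\le\alpha_0<\pi/2$. The normal within the plane of the corner is $\sin\alpha\,e_2+\cos\alpha\,e$, which has positive vertical component. By symmetry, the other corners also have such an upward normal. Along a straight edge the upward unit normals form a connected set. So there is a smooth upward unit normal field $n$ along $\mathbf c$ with $\mathbf c''$ parallel to $n$.

Choose $h_1\in C_c^\infty(\R^2)$ whose graph contains $\mathbf c$ and has normal $n$ along it. This only prescribes a $1$-jet along an embedded curve. Then $\mathbf c$ is a geodesic of the graph.

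Write $x=(x',x_3,\dots,x_d)$. Let $\sigma(x')$ be the signed distance to the projected curve. Let $\chi(x')\ge0$ be a bump function at a point of a lower corner, supported where $\mathbf c''\cdot n>0$. Take $h_*\in C_c^\infty$ equal near the curve to
\[
h_1(x')+\tfrac12\chi(x')\Big(\nu_1\sigma(x')^2+\sum_{j=2}^{d-1}\nu_jx_{j+1}^2\Big).
\]
The curve is still a geodesic. It carries the periodic parallel frame $E_1=n\times\mathbf c'$ and $E_j=\p_{x_{j+1}}$, $j\ge2$. If $\mathrm{II}$ is the second fundamental form, the Gauss equation gives the Jacobi matrix
\[
\mathrm{II}(\mathbf c',\mathbf c')\,\mathrm{II}(E_i,E_j)-\mathrm{II}(\mathbf c',E_i)\,\mathrm{II}(\mathbf c',E_j).
\]
This matrix is diagonal, and $\nu_j$ affects only $\mathrm{II}(E_j,E_j)$. So the Jacobi equation splits into Hill equations
\[
y_j''+(K_j+\nu_jw_j)y_j=0,\qquad w_j\ge0,\quad w_j\not\equiv0,
\]
with $K_j$ and $w_j$ independent of $\nu$.

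The rotation number $\alpha_j$ per period of the $j$th equation is continuous in $\nu_j$. By Sturm comparison it tends to infinity as $\nu_j\to+\infty$. When $\alpha_j\notin\pi\mathbb Z$, the multipliers are $e^{\pm i\alpha_j}$. Each $\alpha_j$ thus ranges independently over a half-line, and we choose rationally independent values.
\end{proof}

Take $\bar u_0=(h_*,0)$ in Section \ref{S5}. For each fixed $t$, the Hamiltonian flow of $\bar\gamma_0(t)$ is a reparametrized geodesic flow of the graph of $\bar h(t)$. Since $1$ is not a multiplier, the closed geodesic continues to a smooth family of closed orbits $\cO_t\subset\{\bar\gamma_0(t)=1\}$.

\begin{lem}\label{birk}
For every $n$ there is a smooth function $I(t,x,\xi)$, defined for small $t$ in a conic neighborhood of $\cO_t$ and homogeneous of degree zero in $\xi$, such that on $\{\bar\gamma_0=1\}$
\[
I\sim\operatorname{dist}(\cdot,\cO_t)^2,\qquad\{\bar\gamma_0,I\}=O\big(\operatorname{dist}(\cdot,\cO_t)^n\big).
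\]
\end{lem}

\begin{proof}
We may assume $n\ge3$. For small $t$, the symplectic return map $R_t$ of $\cO_t$ has simple multipliers on the unit circle, with no resonance of order at most $n+2$. By Birkhoff's normal form \cite[Appendix 7]{Ar}, there are coordinates $z\in\mathbb C^{d-1}$ on a transversal in which
\[
(R_tz)_j=z_j\exp\big(i\alpha_j(t,|z_1|^2,\dots,|z_{d-1}|^2)\big)+O(|z|^n),\qquad\alpha_j\text{ real}.
\]
These coordinates are obtained in finitely many algebraic steps, so they are smooth in $t$. In particular $|R_tz|^2-|z|^2=O(|z|^n)$.

Consider the point reached from $z$ after the fraction $\varsigma\in[0,1]$ of its return time. There we set
\[
I=|z|^2+\kappa(\varsigma)\big(|R_tz|^2-|z|^2\big),
\]
where $\kappa$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. Extend $I$ by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}{\rm(c)}]
For $\theta\le2r/3$, the estimate \eqref{H} follows from \eqref{weak} by interpolation. Suppose that it holds with $\theta>2r/3$. We can satisfy \eqref{bc} with $c<\frac12$. Take $(x_0,\xi_0)\in\cO_0$, and let
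\[
\mathcal K=\{(x,\varsigma\xi):(x,\xi)\in\cO_0,\ \tfrac12\le\varsigma\le2\}.
\]

We first show that $\mu(\mathcal K)\ge m_0$. Let $\varrho=t_N^{1/(4K)}$ and
\[
a=\upsilon(\bar\gamma_0)\,\chi(I/\varrho^2).
\]
Here $\upsilon\in C_c^\infty(\frac12,2)$ and $\chi\in C_c^\infty(\R)$ take values in $[0,1]$, and $\upsilon(1)=\chi(0)=1$. By Lemma \ref{birk},
\[
\|a\|_{C^K}\lesssim\varrho^{-2K}=t_N^{-1/2},\qquad\|\{\bar\gamma_0,a\}\|_{C^K}\lesssim\varrho^{\,n-3K-2}.
\]
Fix $n$ so large that the second bound is $O(N^{-1/2})$. Then \eqref{O1} and \eqref{O3} give, for $t\le t_N$,
\[
\re\la a\ra_t\ge m_0-O\big(t_N^{1/2}+N^{-1/2}t_N^{-1/2}\big)=m_0-o(1).
\]
If $0\le\tilde a\in C_c^\infty$ equals $1$ near $\mathcal K$, then $\tilde a\ge a$ on $[0,t_N]$ for large $N$. By \eqref{O2}, $\int\tilde a\,d\mu\ge m_0$. Hence $\mu(\mathcal K)\ge m_0$.

Next, integrate \eqref{O1} for a fixed $a\in C_c^\infty$ and divide by $N^{1/2}t_N\to\infty$. This gives $\int\{\bar\gamma_0(0),a\}\,d\mu=0$. So $\mu$ is invariant under the Hamiltonian flow of $\bar\gamma_0(0)$, and $\supp\mu$ contains an entire orbit lying over the closed geodesic.

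By Proposition \ref{dephase}, $\nabla h_*\cdot\xi=0$ along this orbit. The vertical velocity of the geodesic is a positive multiple of $\nabla h_*\cdot\xi$, so the geodesic is horizontal. Its acceleration is then both horizontal and normal to a graph, and hence zero. The closed geodesic would be a straight line, which is a contradiction.
\end{proof}

\end{document}
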